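\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Var}{\operatorname{Var}}

\title[Minimum degree and percolating sets of any given size]{The minimum degree threshold for percolating sets of any given size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 05C35}
\keywords{Bootstrap percolation, minimum percolating sets, minimum degree}

\begin{document}

\begin{abstract}
In $r$-neighbour bootstrap percolation, a vertex of a graph becomes infected once $r$ of its neighbours are infected, and a set \emph{percolates} if infecting it leads to the infection of the whole graph. For all $\ell\ge r\ge2$ and all sufficiently large $n$, we determine exactly the least minimum degree that forces a graph on $n$ vertices to have a percolating set of size $\ell$. This answers a question of Gunderson, who treated $\ell=r$. Wesolek had settled a range of values of $\ell$ below $3r/2$. We also show that Gunderson's theorem fails unless $n$ is exponentially large in $r$.
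\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $r\ge2$ and a graph $G$. The \emph{$r$-neighbour bootstrap process}, introduced by Chalupa, Leath and Reich~\cite{CLR}, starts from a set $S$ of infected vertices, called \emph{seeds}, and repeatedly infects any vertex that has at least $r$ infected neighbours. The final infected set is the \emph{closure} $\langle S\rangle_r$. It does not depend on the order of the infections. The set $S$ is \emph{closed} if $\langle S\rangle_r=S$, and it \emph{percolates} if $\langle S\rangle_r=V(G)$. Write $m(G,r)$ for the least size of a percolating set.

This parameter has been studied for hypercubes~\cite{BB,MN}, expanders~\cite{CFKR} and random graphs~\cite{FKR}, and Reichman~\cite{Rei} bounded it in terms of the degree sequence. Our subject is its relation to the minimum degree $\delta(G)$. For $\ell\ge r$, let $\delta_0(n,r,\ell)$ be the least integer such that every graph $G$ on $n$ vertices with $\delta(G)\ge\delta_0(n,r,\ell)$ has $m(G,r)\le\ell$.

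Freund, Poloczek and Reichman~\cite{FPR} proved that $\delta_0(n,r,r)\le\lceil (r-1)n/r\rceil$, and the results of Dairyko, Ferrara, Lidick\'y, Martin, Pfender and Uzzell~\cite{DFLMPU} give $\delta_0(n,2,2)=\lfloor n/2\rfloor$ for large $n$. Gunderson~\cite{Gun} showed that, for large $n$,
\[
\delta_0(n,3,3)=\lfloor n/2\rfloor+1\qquad\text{and}\qquad \delta_0(n,r,r)=\lfloor n/2\rfloor+r-3\quad(r\ge4),
\]
and asked what happens for $\ell>r$.

To describe the progress on this question, define integers $q,k,s,t,h$ by
\[
\ell=(q-1)r+k,\qquad 0\le k<r,\qquad s=r-k,
\]
\[
t\ge2,\qquad \binom{t-1}2\le k<\binom t2,\qquad h=\binom t2-k .
\]
A union of $q$ large disjoint cliques needs $qr=\ell+s$ seeds, so $s$ is the number of seeds that must be saved. Wesolek~\cite{Wes} proved that, for large $n$,
\begin{equation}\label{eq:wes}
\lfloor n/q\rfloor\le\delta_0(n,r,\ell)\le\lceil n/q\rceil+(q-1)(r-1)-1 .
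\end{equation}
For $q=2$ she obtained sharper bounds, in fact under Ore-type conditions. In particular, $\delta_0(n,r,\ell)\le\lfloor n/2\rfloor+s-t-1$ if $s\ge2t+1$, with equality if $s\ge k+t+5$. The last condition requires $\ell<3r/2$. To our knowledge these are the best previous results.

We determine $\delta_0(n,r,\ell)$ for all $r$ and $\ell$. Call the pair $(r,\ell)$ \emph{exceptional} if
\[
s\ge2t+2\qquad\text{and}\qquad\sum_{m=1}^h(s-t-1-m)\le k+1,
\]
and set
\[
d=\begin{cases}s-t-1&\text{if $(r,\ell)$ is exceptional,}\\ \max\{\lceil s/2\rceil,\ s-t\}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
For all $\ell\ge r\ge2$ and all sufficiently large $n$,
\[
\delta_0(n,r,\ell)=\left\lfloor\frac{n+2d-2}{q}\right\rfloor+\eta,
\]
where $\eta=1$ if $q\ge3$, $s=2d\ge4$ and $(n+s-1)/q$ is an odd integer, and $\eta=0$ otherwise.
\end{theorem}

The additive term in the upper bound of \eqref{eq:wes} grows with $q$, whereas the true term is less than $2r/q+1$. Exceptional pairs are those for which it pays to infect vertices in two dense parts of the graph before either part is fully infected. The first is $(r,\ell)=(10,12)$, where the threshold is $\lfloor n/2\rfloor+3$, one less than Wesolek's bound. The term $\eta$ reflects the fact that a regular graph of odd degree has even order.

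If $r$ divides $\ell$, then $k=0$, $t=2$ and the pair is not exceptional. This gives the following, in which $q=2$ is Gunderson's theorem.

\begin{corollary}
Let $r\ge5$ and $q\ge2$. For large $n$, every graph $G$ on $n$ vertices with $\delta(G)\ge\lfloor(n+2r-6)/q\rfloor$ has $m(G,r)\le(q-1)r$, and the degree condition is best possible.
\end{corollary}

Our proof gives no explicit bound on $n$. Some such bound is needed, and already for $\ell=r$ it must be exponential.

\begin{theorem}\label{thm:exp}
If $r$ is sufficiently large and $10r\le n\le e^{r/70}$, then there is a graph $G$ on $n$ vertices with $\delta(G)\ge n/2+r$ and $m(G,r)>r$.
\end{theorem}

Several ideas below come from \cite{Gun,Wes}. Gunderson used two cliques joined by a sparse regular bipartite graph for her lower bound. Wesolek took this bipartite graph to have large girth and counted edges in forests, which is the source of the parameter $t$. The method of finding large closed sets from complete bipartite subgraphs and an edge count is also theirs. The main new work is the upper bound in Section~\ref{sec:find}.

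We write $N_H(v)$ and $\deg_H(v)$ for the neighbourhood and degree of $v$ in a subgraph $H$. A vertex does not count as its own non-neighbour. Implied constants depend only on $r$ and $\ell$.

Section~\ref{sec:lower} contains the constructions for Theorems~\ref{thm:main} and~\ref{thm:exp}. Section~\ref{sec:closed} shows that a counterexample to the upper bound consists of $q$ nearly complete graphs and boundedly many other vertices. Section~\ref{sec:find} finds a percolating set of size $\ell$ in such a graph, and Section~\ref{sec:open} lists some open problems.

\section{Graphs with no percolating set of size $\ell$}\label{sec:lower}

The main construction refines the analysis in \cite{Gun,Wes}.

\begin{proposition}\label{prop:two}
Let $G$ consist of disjoint cliques $U$ and $W$, each with more than $2r$ vertices, and a bipartite graph $H$ between them with maximum degree at most $d-1$ and girth greater than $2r$. Then $m(G,r)>2r-s$.
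\end{proposition}

\begin{proof}
Suppose that a set with $r-p$ vertices in $U$ and $r-p'$ in $W$ percolates, where $p+p'=s$. Considering the first new infection in each clique gives $p,p'\le d-1$. Hence $d>\lceil s/2\rceil$, so $d$ is $s-t-1$ or $s-t$ according as $(r,\ell)$ is exceptional or not. It follows that $p,p'\ge t+1$. Moreover, $p=t+1$ is possible only if $(r,\ell)$ is not exceptional and $p'=d-1$.

Infect vertices one at a time, and stop when one clique, say $U$, has $r$ infected vertices. There are then $p$ new vertices in $U$ and $j\le p'-1$ new vertices in $W$. A new vertex of $U$ that is preceded by $m$ others in $U$ has at least $p-m$ previously infected neighbours in $W$. Direct exactly $p-m$ of the corresponding edges towards it. Do the same in $W$, with $p'-m$ edges. The directed edges are distinct, and they form a forest because they span fewer than $2r$ vertices.

Let $j'$ be the number of new vertices of $W$ with an outgoing edge, and put $\xi=\binom{p-1}2-k\ge h$. The $\binom{p+1}2$ edges directed into $U$ span at most $p+(r-p')+j'$ vertices. Since $r=k+p+p'$, this gives
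\begin{equation}\label{eq:f1}
\xi\le j'\le j .
\end{equation}
In particular $j\ge1$. Counting all edges of the forest gives
\[
\binom{p+1}2+\sum_{m=0}^{j-1}(p'-m)\le r+(r-p'+j)-1,
\]
which rearranges to
\begin{equation}\label{eq:f2}
\xi+\sum_{m=1}^{j-1}(p'-m-1)\le k+1 .
\end{equation}

If $p\ge t+2$, then $j\ge\xi\ge t+1$. As $p'>j$, the sum in \eqref{eq:f2} is at least $\binom j2\ge\binom{t+1}2>k+1$, a contradiction.

So $p=t+1$, $\xi=h$, $p'=d-1=s-t-1$, and $(r,\ell)$ is not exceptional. All edges of $H$ at the first new vertex of $W$ are directed towards it, so $j'\le j-1$. By \eqref{eq:f1}, $h\le j-1$, and then \eqref{eq:f2} gives $\sum_{m=1}^h(s-t-1-m)\le k+1$. Also $s=p+p'\ge2t+2$. Thus $(r,\ell)$ is exceptional, a contradiction.
\end{proof}

For every large $N$ there is a $(d-1)$-regular bipartite graph with parts of size $N$ and girth greater than $2r$. This is a standard fact in the spirit of Erd\H os and Sachs~\cite{ES}. To see it, choose a $(d-1)$-regular bipartite graph on these parts with the largest girth and, subject to that, the fewest shortest cycles. Suppose an edge $uw$ lies on a shortest cycle, of length at most $2r$. Take an edge $u'w'$ at distance greater than $2r$ from it, with $u'$ in the same part as $u$, and replace these two edges by $uw'$ and $u'w$. Every new cycle is longer than the old girth, which contradicts the choice.

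\begin{corollary}\label{cor:lower}
For large $n$, $\delta_0(n,r,\ell)\ge\lfloor(n+2d-2)/q\rfloor+\eta$.
\end{corollary}

\begin{proof}
First let $\delta=\lfloor(n+2d-2)/q\rfloor-1$. Take $q-2$ disjoint cliques of order $\delta+1$. This leaves $n'\ge2(\delta+2-d)$ vertices. On these, put two cliques of order $\lceil n'/2\rceil$ joined by a $(d-1)$-regular bipartite graph of girth greater than $2r$, deleting one vertex if $n'$ is odd. This component has minimum degree at least $\lfloor n'/2\rfloor+d-2\ge\delta$. By Proposition~\ref{prop:two}, the whole graph needs more than $(q-2)r+2r-s=\ell$ seeds.

Now suppose $\eta=1$ and let $\delta=\lfloor(n+2d-2)/q\rfloor$. Then $n=q(\delta+1)-(2d-1)$ and $\delta$ is even. Take two cliques of order $\delta+2-d$, one of order $\delta$, and $q-3$ of order $\delta+1$. Join the first two by a $(d-1)$-regular bipartite graph. As $d\ge2$, this has a matching with $\delta/2$ edges. Delete these edges and match their $\delta$ ends to the third clique. The result is $\delta$-regular. A clique whose vertices each have $c$ neighbours outside it needs at least $r-c$ seeds, so the graph needs at least $qr-(2d-1)=\ell+1$.
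\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take the binomial random graph with edge probability $2/3$. With probability tending to $1$ as $r\to\infty$, its minimum degree is at least $3n/5\ge n/2+r$. Put $p=\lceil r/2\rceil$. Suppose an $r$-set $R$ percolates, and let $P$ consist of the first $p$ vertices that it infects. Then at least $rp$ edges inside $R\cup P$ meet $P$. For fixed $R$ and $P$ there are at most $rp+\binom p2\le5rp/4$ possible such edges, so by Hoeffding's inequality this event has probability at most $e^{-2rp/45}$. There are at most $n^{3p}\le e^{3rp/70}$ choices of $R$ and $P$, and $3/70<2/45$.
\end{proof}

\section{Closed sets in a counterexample}\label{sec:closed}

From now on, let
\[
\delta=\lfloor(n+2d-2)/q\rfloor+\eta,\qquad D=q(\delta+1)-n,\qquad a=s-d .
\]
Suppose, for a contradiction, that for infinitely many $n$ there is a graph $G$ on $n$ vertices with $\delta(G)\ge\delta$ and $m(G,r)>\ell$. Asymptotic notation refers to this sequence of graphs. We first record some arithmetic.

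\begin{fact}\label{fact}
We have $a\le d$, $r=k+a+d$ and $D\ge2d-1\ge s-1$. If $(r,\ell)$ is not exceptional, then $a\le t$. If it is exceptional, then $a=t+1$ and
\begin{gather}
\sum_{m=1}^h(d-m)\le k+1,\qquad \binom a2+1=k+a+h,\label{eq:exc}\\
h\le t-2,\qquad (t-h)^2\ge4h.\label{eq:h}
\end{gather}
In particular, in this case $d\ge a\ge4$ and $k\ge\binom t2-(t-2)=\binom{t-1}2+1\ge2$.
\end{fact}

\begin{proof}
Only \eqref{eq:h} needs an argument. Since $d\ge t+1$, the inequality in \eqref{eq:exc} gives $\binom{t+1}2-\binom{t-h+1}2\le\binom t2-h+1$. This says that $\binom{t-h}2\ge2h-1$, which implies both claims.
\end{proof}

The first step in the next proof follows \cite{Gun,Wes}.

\begin{proposition}\label{prop:cores}
There is a partition $V(G)=V_1\cup\dots\cup V_q\cup X$ such that $|X|=O(1)$, $|V_i|=\delta+O(1)$, and each vertex of $V_i$ has $O(1)$ neighbours outside $V_i$ and $O(1)$ non-neighbours in $V_i$.
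\end{proposition}

\begin{proof}
Let $C\ne V(G)$ be closed. Then $G-C$ has minimum degree at least $\delta-r+1$, so it contains $K_{r,4qr}$ by the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}. Add the side of size $r$ to $C$, let $C'$ be the closure, and put $P=C'\setminus C$. Counting edges from $P$ to $V(G)\setminus C'$ gives
\[
|P|(\delta-r+2-|P|)\le(r-1)n .
\]
Since $|P|\ge4qr$, this first gives $|P|\ge n/(2q)$, and then $|P|\ge\delta-O(1)$.

Starting from $C_0=\emptyset$, construct $C_1,\dots,C_{q-1}$ in this way. Each is the closure of at most $(q-1)r\le\ell$ vertices, so none is $V(G)$. Put $C_q=V(G)$ and $P_i=C_i\setminus C_{i-1}$. All the $P_i$ have size at least $\delta-O(1)$, and hence size $\delta+O(1)$. At most $(r-1)n$ edges join different $P_i$, so each $P_i$ spans $O(n)$ non-edges.

Let $P_i'$ consist of the vertices of $P_i$ with at most $|P_i|/(4r)$ non-neighbours in $P_i$. Then $|P_i\setminus P_i'|=O(1)$. Any $r$ vertices of $P_i'$ have at least $3|P_i|/4-r$ common neighbours in $P_i$, and so infect all of $P_i'$. For $j\ne i$, fewer than $r$ vertices of $P_i'$ have $r$ or more neighbours in $P_j'$. Otherwise, $r$ seeds in each of the sets other than $P_i'$ would percolate. Remove these vertices from $P_i'$, for every $j\neq i$, to obtain $V_i$. The bound on non-neighbours follows from the minimum degree.
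\end{proof}

We call the sets $V_i$ \emph{cores}.

\subsection{Generic choices}

Pass to a subsequence on which $D$, $|X|$ and the numbers $|V_i|-\delta$ are constant, and identify $X$ with a fixed set. Let $F$ be the graph on $V_1\cup\dots\cup V_q$ formed by the edges of $G$ between different cores and the non-edges of $G$ inside cores. It has bounded maximum degree. Label each vertex by its core and its neighbourhood in $X$. For each radius there are finitely many types of labelled balls in $F$. As in local convergence~\cite{BS}, we pass to a diagonal subsequence on which the proportion of vertices of each type converges.

Every property of core vertices considered below is \emph{local}, meaning that it is determined by a ball of bounded radius. It therefore holds either for $o(n)$ vertices, a \emph{negligible} set, or for $\Omega(n)$ vertices, in which case we say that it holds for \emph{many} vertices. \emph{Almost all} means all but a negligible set.

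The vertices within bounded $F$-distance of a negligible set again form a negligible set. So a bounded connected configuration in $F$ that occurs at many vertices can be chosen to avoid any prescribed negligible set. We call such a choice \emph{generic}. When working near a generic configuration, we may treat a property of almost all vertices as a property of all vertices. Generic choices are always made at $F$-distance at least $3$ from all earlier choices. If an earlier vertex is adjacent to almost all of $V_i$, we also avoid its non-neighbours in $V_i$. Thus a generic vertex of $V_i$ is adjacent to every such earlier vertex.

\subsection{Orderings of the cores}

We are free to renumber the cores, and the following notation depends on the ordering. Let $A_i$ consist of $V_i$ and those $x\in X$ for which $V_i$ is the first core containing many neighbours of $x$. The \emph{parts} $A_i$ partition $V(G)$. A vertex of $A_i$ is \emph{full} if it is adjacent to almost all of $V_i$; all vertices of $V_i$ are full. Any $r$ full vertices of $A_i$ infect almost all of $V_i$, then all of $V_i$, and then $A_i$.

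Put $d_i=\delta+1-|A_i|$, so that $\sum_i d_i=D$. For $v\in V_i$, let
\begin{itemize}
\item $b(v)$ be the number of its neighbours in $A_1\cup\dots\cup A_{i-1}$;
\item $f(v)$ be the number of its neighbours in $V_{i+1}\cup\dots\cup V_q$, which we call \emph{forward} neighbours;
\item $\nu(v)$ be the number of its non-neighbours in $A_i$.
\end{itemize}
Almost all $v\in V_i$ have no neighbour in $X\cap A_j$ for $j>i$, and therefore satisfy
\begin{equation}\label{eq:deg}
b(v)+f(v)\ge d_i+\nu(v).
\end{equation}

Let $M_i$ be the largest value that $b$ takes on many vertices of $V_i$. Let $T_i=\{v\in V_i:b(v)=M_i\}$, and let $\alpha_i>0$ be the limit of $|T_i|/|V_i|$. Let $c_i$ be the largest value that $f$ takes on many vertices of $T_i$. Put $B=\sum_iM_i$. Note that $M_1=0$ and $T_1=V_1$, and that \eqref{eq:deg} gives
\begin{equation}\label{eq:Mc}
M_i+c_i\ge d_i .
\end{equation}

Write $\bar b_i,\bar f_i,\bar\nu_i$ for the limiting averages over $V_i$. Each edge between cores is counted once by $f$ and once by $b$, so $\sum\bar f_i\le\sum\bar b_i$. Also $\bar b_i\le M_i-(1-\alpha_i)$. Averaging \eqref{eq:deg} now gives $D+\sum_i(\bar\nu_i+2(1-\alpha_i))\le2B$. Since $D\ge2d-1$, we conclude that
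\begin{equation}\label{eq:slack}
B\ge d,\qquad\text{and if $B=d$, then }\bar\nu_i\le2\alpha_i-1\text{ for every }i.
\end{equation}

The next lemma is the only place in the upper bound where $\eta$ matters.

\begin{lemma}\label{lem:z}
Suppose that $\sum_i(M_i+c_i)<s$. Then the sum equals $s-1$, and for some $i$ there is a full vertex $z\in A_i$ with more than $M_i+c_i$ neighbours outside $A_i$, such that every vertex of every later part is full.
\end{lemma}

\begin{proof}
By \eqref{eq:Mc} and Fact~\ref{fact}, $s=2d$, $D=2d-1$ and $M_i+c_i=d_i$ for all $i$. If no vertex of $A_i$ has more than $d_i$ neighbours outside $A_i$, then $A_i$ is a clique and all its vertices have degree $\delta$.

Suppose this holds for every $i$. Counting the edges leaving $A_i$ gives $d_i\le\sum_{j\ne i}d_j$, so $d_i\le d-1$ for all $i$. As $\sum d_i=2d-1$, we have $q\ge3$ and $d\ge2$. Since $G$ is $\delta$-regular and $n=q(\delta+1)-(2d-1)$, the number $\delta$ must be even. Thus $(n+s-1)/q=\delta+1$ is odd and $\eta=1$. But then $D=2d-1+q$, a contradiction.

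Take the last part $A_i$ in which some vertex has more than $d_i$ outside neighbours. All later parts are cliques. If some vertex of $V_i$ has a non-neighbour in $A_i$, it can serve as $z$. Otherwise all vertices of $A_i$ are full, and any one with more than $d_i$ outside neighbours can serve.
\end{proof}

If Lemma~\ref{lem:z} applies, put $c_i^*=c_i+1$ for the index $i$ that it provides. In all other cases put $c_i^*=c_i$. Then
\begin{equation}\label{eq:cstar}
\sum_i c_i^*\ge s-B .
\end{equation}

\section{Finding a percolating set}\label{sec:find}

We try to infect the parts in order. Roughly, the earlier parts allow us to save $M_i$ seeds in $A_i$. Further savings come from placing the seeds of later parts so that they also help $A_i$.

\subsection{Plans and ladders}

A \emph{plan} of \emph{gain} $g$ for $A_i$ consists of a clique of full vertices $u_1,\dots,u_g\in A_i$ and a set $Z$ of full vertices of later parts, such that each $u_m$ has at least $m$ neighbours in $Z\cup A_1\cup\dots\cup A_{i-1}$. Its \emph{load} is $\max_j|Z\cap A_j|$, and its \emph{cost} is $\max\{0,\text{load}-g\}$. Plans for the $q$ parts are \emph{compatible} if, for every $i$, each vertex in the clique of the plan for $A_i$ is adjacent to every vertex of $A_i$ in the other plans.

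\begin{lemma}\label{lem:plans}
There are no compatible plans with gains $g_1,\dots,g_q$ summing to $s$ such that, for every $j$, the sets $Z$ together have at most $k+\sum_{i\ne j}g_i$ vertices in $A_j$. In particular, there are none with total gain $s$ and total cost at most $k$.
\end{lemma}

\begin{proof}
Suppose there are. Note that $k+\sum_{i\ne j}g_i=r-g_j$. Take the sets $Z$ as seeds, and add generic seeds until each $A_j$ has exactly $r-g_j$. This uses $qr-s=\ell$ seeds. Once the parts before $A_i$ are infected, the vertices $u_{g_i},\dots,u_1$ of its plan become infected in turn, since $u_m$ has at least $(r-g_i)+(g_i-m)+m=r$ infected neighbours. Then $A_i$ has $r$ infected full vertices and becomes infected. So $m(G,r)\le\ell$, a contradiction.
\end{proof}

An \emph{$e$-ladder} in $V_i$ consists of a clique $v_1,\dots,v_e\in V_i$ and a set $Z$ of vertices of later cores such that each $v_m$ has at least $m$ neighbours in $Z$. Its load is again $\max_j|Z\cap V_j|$. If $e\le c_i$, then $e$ separate generic choices give an $e$-ladder in $T_i$ of load at most $\binom{e+1}2$.

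For $0\le e\le c_i^*$, a \emph{standard plan} of gain $M_i+e$ is built as follows. Let $u_1,\dots,u_{M_i}$ be generic vertices of $T_i$. If $e=0$, take $Z=\emptyset$. If $e\ge1$, continue with a generic $(e-1)$-ladder in $T_i$, and finish with a top vertex $u_{M_i+e}$. For $e\le c_i$, the top vertex is a generic vertex of $T_i$ with $f=c_i$, and we add $e$ of its forward neighbours to $Z$. For $e=c_i+1$, it is the vertex $z$ of Lemma~\ref{lem:z}; we take $M_i+e$ of its outside neighbours and add to $Z$ those in later parts.

Choosing $z$ and these neighbours first, and everything else generically, makes standard plans compatible. The top vertex adds at most $M_i+e$ vertices to $Z$. Hence \emph{the cost of a standard plan is at most the load of its ladder}, and so can be made at most $\binom e2$.

The next lemma finds better ladders. It allows for missing edges inside a core, since each one is paid for by an extra forward neighbour.

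\begin{lemma}\label{lem:ladder}
Let $T\subseteq V_i$ be defined by a local property, with $|T|/|V_i|\to\alpha>0$. Let $0\le\mu<e\le\gamma$ be integers such that $f(v)\ge\gamma+\nu(v)$ for almost all $v\in T$. Suppose that either $\alpha=1$, or
\[
\mu\le\gamma-2\qquad\text{and}\qquad\sum_{v\in T}\nu(v)\le(2\alpha-1+o(1))|V_i| .
\]
Then an $e$-ladder in $T$ of load at most $\binom{e+1}2-\mu$ can be chosen generically.
\end{lemma}

\begin{proof}
We may assume $\mu\ge1$. Deleting a negligible set from $T$ does not affect the hypotheses, so genericity is automatic.

Suppose many vertices of $T$ have forward neighbours in two different cores. Choose $v_1,\dots,v_e$ generically among them, and for each $m\ge2$ let the $m$ neighbours chosen for $v_m$ meet two cores. Every core then misses at least $e-1\geq\mu$ of the $\binom{e+1}2$ chosen vertices, as required. So assume that each vertex of $T$ has all its forward neighbours in one core. If two different cores each occur for many vertices, take $v_e$ of one kind and $v_{e-1}$ of the other, with the same result. We may therefore assume that all forward neighbours of $T$ lie in a single core $V_j$.

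A \emph{chain} is a clique $x_1,\dots,x_p$ in $T$ in which each $x_m$ with $m\ge2$ shares a forward neighbour with an earlier member. An \emph{overlap} is a pair $(m,w)$ such that $w$ is a forward neighbour of $x_m$ and of an earlier member.

Suppose some chain has at least $\mu$ overlaps, and take a shortest one. Then $p\le\mu+1\le e$. Select $\mu$ overlaps, including at least one for each $m\ge2$. For each selected pair $(m,w)$, assign $w$ both to $x_m$ and to the first member adjacent to $w$. Then $x_1$ receives at most $\mu$ vertices, and for $m\ge2$ the vertex $x_m$ receives at most $\mu-(m-2)\le e-m+1$. Extend the assignment so that $x_m$ has exactly $e-m+1$ forward neighbours. The union of the assigned sets is at least $\mu$ smaller than the sum of their sizes. Taking $v_{e-m+1}=x_m$ and choosing the remaining vertices generically gives the ladder.

Otherwise every chain has at most $\mu-1$ overlaps. Repeatedly take a maximal chain in what remains of $T$, and delete it together with all non-neighbours of its members, until $T$ is exhausted. By maximality, different chains have disjoint forward neighbourhoods. Let $y$ be the total number of members of these chains, and let $y'$ be the sum of $\nu$ over them. Then
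\[
y+y'\ge|T|\qquad\text{and}\qquad |V_j|\ge\gamma y+y'-(\mu-1)y .
\]
Hence $(\gamma-\mu)y\le(1-\alpha+o(1))|V_i|$. Also $y=\Omega(n)$, because $\nu$ is bounded. This is a contradiction if $\alpha=1$. In the other case, $y\ge|T|-y'\ge(1-\alpha-o(1))|V_i|$, so $\gamma-\mu\ge2$ forces $y=o(n)$, again a contradiction.
\end{proof}

\subsection{Reduction to two cores}

A core is \emph{active} if many of its vertices have a neighbour in another core. An ordering is \emph{good} if many vertices of $V_1$ have a neighbour in $V_2$. Every active core comes first in some good ordering.

\begin{proposition}\label{prop:reduce}
Exactly two cores are active, and $a\ge t$. In every good ordering, $B=d$, $d_1\ge d-1$, and $c_j=0$ for $j\ge2$. If $(r,\ell)$ is not exceptional, then also $a=d=t$ and $d_1=d-1$.
\end{proposition}

\begin{proof}
Consider any ordering and put $E=s-B$. By \eqref{eq:slack}, $E\le a$. If $E\le0$, generic vertices of the sets $T_i$ give plans with total gain $s$ and no cost, contrary to Lemma~\ref{lem:plans}. So $E>0$.

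Suppose that $E=\sum e_i$ with $0\le e_i\le\min\{c_i^*,t-1\}$. The standard plans of gains $M_i+e_i$ have total cost at most $\sum\binom{e_i}2$. By convexity, this is at most $\binom{t-1}2$ if $E\le t$, and at most $\binom{t-1}2+1$ if $E=t+1$. The latter case is exceptional, so by Fact~\ref{fact} the cost is at most $k$ in both cases. This contradicts Lemma~\ref{lem:plans}.

Thus $\sum_j\min\{c_j^*,t-1\}<E$. By \eqref{eq:cstar}, there is an index $i$ with
\[
c_i^*\ge t\qquad\text{and}\qquad c':=\sum_{j\ne i}c_j^*\le E-t\le1 .
\]
(For the second statement, note that $t-1\ge2$ if $E=t+1$.) In particular $a\ge t$. Also $c_i\ge1$, so good orderings exist. By \eqref{eq:Mc},
\begin{equation}\label{eq:gamma}
d_i-M_i\ge D-B-c'\ge E-1-c'\ge t-1 .
\end{equation}
In view of \eqref{eq:deg}, we may take $T=T_i$ and $\gamma=t-1$ in Lemma~\ref{lem:ladder}. From now on let the ordering be good, so that $c_1\ge1$.

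\emph{Suppose $(r,\ell)$ is exceptional.} We claim that $c'<E-t$. If not, the standard plans with $e_i=t$ and $e_j=c_j^*\le1$ for $j\ne i$ have total gain $s$, and only the plan for $A_i$ can have positive cost.

If $i=1$, then $\alpha_1=1$, and Lemma~\ref{lem:ladder} gives a $(t-1)$-ladder of load at most $\binom t2-(t-2)\le k$. This contradicts Lemma~\ref{lem:plans}.

If $i\ne1$, then $c'=c_1=1$, $E=t+1$ and $B=d$. By \eqref{eq:slack} and Lemma~\ref{lem:ladder}, there is a $(t-1)$-ladder in $T_i$ of load at most $\binom t2-(t-3)\le k+1$. The plan for $A_1$ has gain $g_1=1$, and as the ordering is good we can take its set $Z$ to be a single vertex of $V_2$. The plan for $A_i$ puts at most $g_i+k+1=k+g_i+g_1$ vertices in each later part, and none in $A_2$. This also contradicts Lemma~\ref{lem:plans}.

The claim follows, so $c'=0$, $E=t+1$, $B=d$ and $i=1$. By \eqref{eq:gamma}, $d_1\ge D-B\ge d-1$. Consequently, in every active core almost all vertices have at least $d-1$ neighbours in other cores. The sum over all cores of the limiting average number of such neighbours is $2\sum\bar f_j\le2B=2d$. Since $d\ge4$, there cannot be three active cores.

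\emph{Suppose $(r,\ell)$ is not exceptional.} Then $E=a=t$, so $B=d$, $c'=0$, $i=1$ and $d_1\ge d-1$. If $d_1\ge t$, Lemma~\ref{lem:ladder} gives a $t$-ladder in $V_1$ of load at most $\binom{t+1}2-(t-1)=\binom{t-1}2+t$. This is a plan of gain $t$ and cost at most $k$. Together with the standard plans of gains $M_j$ for $j\ge2$, it contradicts Lemma~\ref{lem:plans}. Hence $d-1\le d_1\le t-1$, which gives $d=t$ and $d_1=d-1$.

By Lemma~\ref{lem:ladder}, there is still a standard plan for $A_1$ of gain $t$ and cost at most $\binom t2-(t-2)\le k+1$. If two of the numbers $M_j$ were positive, then with $g_1=t$ and $g_j=M_j$ for $j\ge2$ we would have $\sum_{j'\ne j}g_{j'}\ge g_1+1$ for every $j\ge2$, contrary to Lemma~\ref{lem:plans}. As $M_2>0$, it follows that $M_j=0$ for $j\ge3$. So only $V_1$ and $V_2$ are active.
\end{proof}

\subsection{Two cores and exceptional pairs}

Let $V_1$ and $V_2$ be the active cores, and let $H$ be the bipartite graph of edges between them. A \emph{start} is a set of $r-a=k+d$ vertices of $V_1$ and $r-d=k+a$ vertices of $V_2$ whose closure contains $V_1$. As in the proof of Lemma~\ref{lem:plans}, an $a$-ladder in $V_1$ with $Z\subseteq V_2$ and $|Z|\le k+a$ gives a start.

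Call a vertex of $V_1\cup V_2$ \emph{blue} if its degree in $H$ is $d$, and \emph{red} if its degree is $d-1$.

\begin{lemma}\label{lem:start}
Let $(r,\ell)$ be exceptional. Suppose that almost every vertex of $V_1\cup V_2$ is red or blue and has a blue $H$-neighbour, and that almost every vertex of $V_1$ is adjacent to the rest of $V_1$. Suppose also that one of the following holds.
\begin{enumerate}[(i)]
\item Almost every vertex of $V_1\cup V_2$ is blue, and almost every vertex of $V_2$ has at most one non-neighbour in $V_2$.
\item Almost every vertex of $V_2$ is adjacent to the rest of $V_2$, and many red vertices of $V_1$ have two blue $H$-neighbours.
\end{enumerate}
Then there is a start.
\end{lemma}

\begin{proof}
In both cases $H$ has many paths $uw_1yw_0$ with $u\in V_1$ such that $u,w_1,w_0$ are blue and $w_0w_1\in E(G)$. Call these \emph{blue paths}. We shall find either an $a$-ladder as above, or distinct vertices $u_1,\dots,u_a\in V_1$ and $w_0,\dots,w_h\in V_2$, together with sets $S_1\subseteq V_1$ and $S_2\subseteq V_2$ avoiding them, such that:
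\begin{enumerate}[(a)]
\item $|S_1|\le k+d$ and $|S_2|\le k+a$;
\item each $w_m$ has at least $d-m$ neighbours in $S_1$, and is adjacent to all other vertices of $S_2\cup\{w_0,\dots,w_h\}$;
\item each $u_e$ has at least $e$ neighbours in $S_2\cup\{w_0,\dots,w_h\}$.
\end{enumerate}
Given these, add generic vertices to $S_1$ and $S_2$ to obtain equality in (a). The resulting set infects $w_0,\dots,w_h$, then $u_a,\dots,u_1$, and then $V_1$. So it is a start.

\smallskip
\emph{Case 1: only a negligible set of vertices lie on a $4$-cycle of $H$, or on a $6$-cycle of $H$ through a blue vertex of $V_1$.}

For a generic blue $u_a\in V_1$, the paths in $H$ of length at most $3$ starting at $u_a$ have distinct ends. Regard them as a tree rooted at $u_a$. We choose distinct children $w^*,w^{**},w_1,\dots,w_h$ of the root, which is possible as $h+2<a\le d$. We let $u_2,\dots,u_{a-1}$ be children of $w^*$, and $u_1$ a child of $w^{**}$. Let $Z$ consist of $a$ children of the root, including the $h+2$ just named, and $e-1$ children of $u_e$ for each $2\le e\le a-1$. Then $|Z|=\binom a2+1=k+a+h$. Finally, $w_0$ is a blue grandchild of $w_1$.

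We need $w_1$ to be blue, and each $w_m$ to be adjacent to the rest of $Z\cup\{w_0\}$. Under (ii), it suffices to take $u_a,w_1,w_0$ from a generic blue path.

Under (i), there are at most $|V_2|/2+o(n)$ non-edges in $V_2$, and almost all have at most one common $H$-neighbour. So we may choose $u_a$ with $N_H(u_a)$ a clique. Its $d$ children have at most $d$ non-neighbours in $V_2$ altogether. Choose $w^*$ to have at most one of these among its grandchildren. Choose $w_1,\dots,w_h$ among the at least $d-2$ other children that have no non-neighbour among the grandchildren of $w^*$. Once $Z$ is fixed, at most $|Z|$ vertices of $V_2$ have a non-neighbour in $Z$. As $w_1$ has $(d-1)^2>\binom a2+1$ grandchildren, a suitable $w_0$ exists.

Put $S_2=Z\setminus\{w_1,\dots,w_h\}$. Let $S_1$ consist of $N_H(w_0)$ and $d-m$ children of $w_m$ for each $1\le m\le h$. It contains no $u_e$. The parent of $w_0$ is counted twice, so \eqref{eq:exc} gives
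\begin{equation}\label{eq:S1}
|S_1|\le d+\sum_{m=1}^h(d-m)-1\le k+d .
\end{equation}
Thus (a)--(c) hold.

\smallskip
\emph{Case 2: there are many such cycles.}

Take a generic one, $C$. Choose $w^*\in V(C)\cap V_2$ and a blue $H$-neighbour $u_a$ of $w^*$, with $u_a$ on $C$ if $C$ is a $6$-cycle. Choose further distinct vertices $u_2,\dots,u_{a-1}$ so that $V(C)\cap V_1\subseteq\{u_{a-2},u_{a-1},u_a\}$ and every $u_e$ not on $C$ is an $H$-neighbour of $w^*$. This is possible because $\deg_H(w^*)\ge a-1$. Let $Z_e$ consist of the two neighbours of $u_e$ on $C$ if $u_e$ lies on $C$, and let $Z_e=\{w^*\}$ otherwise. Put
\[
Z=\bigcup_{e=2}^aZ_e,\qquad\sigma=\sum_{e=2}^a|Z_e|-|Z|-(a-2).
\]
Initially $\sigma=1$. Call $u_e$ \emph{open} if $|Z_e|<e$. While $\sigma<h$, apply either of the following steps if possible.
\begin{itemize}
\item If an open $u_e$ has an $H$-neighbour in $Z\setminus Z_e$, add it to $Z_e$.
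\item If two open vertices have a common $H$-neighbour outside $Z$, add it to both their sets.
\end{itemize}
Each step increases $\sigma$ by one. Throughout, $|Z|\le\sigma+2$ and $|Z_e|\le\min\{e,\sigma+1\}$, and $|Z_e|\le\sigma$ for $e\le a-3$. At the end, extend each $Z_e$ to a set of $e$ vertices of $N_H(u_e)$. The union $Z'$ of the extended sets satisfies
\[
|Z'|\le\binom{a+1}2-1-(a-2+\sigma)=k+a+h-\sigma .
\]

If $\sigma=h$, then $|Z_a|\le h+1<a$, so we can make the extension of $Z_a$ contain a blue vertex. This vertex has an $H$-neighbour $u_1\notin\{u_2,\dots,u_a\}$, and we have an $a$-ladder with $|Z'|\le k+a$.

So suppose that the process stops with $1\le\sigma<h$. Since $a-2\ge h+1\ge\sigma+2$, every $u_e$ with $e>\sigma$ is open. For open $u_e$, the sets $Q_e=N_H(u_e)\setminus Z_e$ are disjoint from each other and from $Z$. Let $Q$ be their union. Each vertex of $Q$ is adjacent to at most $\sigma$ of $u_2,\dots,u_a$, and so has at least $d-1-\sigma$ other $H$-neighbours.

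Call a vertex of $Z'\cap Q$ \emph{usable} if it is adjacent to the rest of $Z'$. We claim that the extension can be chosen with at least $h-\sigma$ usable vertices. Under (ii) this is clear, as each of the at least $a-\sigma$ open vertices contributes one.

Under (i), choose the $e-|Z_e|$ new vertices from $Q_e$ uniformly at random, independently for different $e$. For $w\in Q$, let $I_w$ indicate that $w$ is chosen. Distinct indicators have non-positive covariance. A non-adjacent pair $w,w'\in Q$ contains $(I_w-I_{w'})^2$ usable vertices, and the expectation of this is at least $\Var I_w+\Var I_{w'}$. A vertex $w\in Q$ with no non-neighbour in $Q\cup Z$ is usable with probability $\mathbb E I_w\ge\Var I_w$. There remain at most $|Z|\le\sigma+2$ vertices of $Q$, each with variance at most $1/4$.

Put $N=a-\sigma-1=t-\sigma$. For $e=\sigma+1+i$ with $1\le i\le N$, the variances in $Q_e$ sum to
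\[
\frac{(e-|Z_e|)(d-e)}{(e-|Z_e|)+(d-e)}\ge\frac{i(N-i)}N .
\]
The right-hand sides add up to $(N^2-1)/6$. Since $N=(t-h)+(h-\sigma)$, \eqref{eq:h} gives $N^2-1\ge4h+4(h-\sigma)$. As $h\ge2$, the expected number of usable vertices is at least
\[
\frac{8h-4\sigma}6-\frac{\sigma+2}4=h-\sigma+\frac h3+\frac\sigma{12}-\frac12>h-\sigma .
\]
This proves the claim.

Let $w_{\sigma+1},\dots,w_h$ be usable, and put $S_2=Z'\setminus\{w_{\sigma+1},\dots,w_h\}$. Choose a generic blue path $uw_1yw_0$. If $N_H(w_0)=N_H(w_1)$, then $a$ vertices of this set, with $u$ on top, form an $a$-ladder in which all use $w_0$ and all but one use $w_1$. Its load is at most $\binom a2+1-(a-2)\le k+a$, and we are done. Otherwise take $u_1\in N_H(w_1)\setminus N_H(w_0)$, and let $w_2,\dots,w_\sigma$ be generic vertices of $V_2$. Let $S_1$ consist of $N_H(w_0)$, $N_H(w_1)\setminus\{u_1\}$, and $d-m$ vertices of $N_H(w_m)\setminus\{u_1,\dots,u_a\}$ for each $2\le m\le h$. The vertex $y$ is counted twice, so \eqref{eq:S1} holds again, and (a)--(c) follow.
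\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Corollary~\ref{cor:lower}. For the upper bound, we continue with our sequence of counterexamples. Both $V_1,V_2,V_3,\dots,V_q$ and $V_2,V_1,V_3,\dots,V_q$ are good orderings. They give the same $A_j$, $d_j$ and $M_j$ for $j\ge3$. Put $\rho=\sum_{j\ge3}M_j$. Let $Y$ consist of the vertices of $X$ with many neighbours in both $V_1$ and $V_2$. For $i\in\{1,2\}$, let $W_i$ be the part containing $V_i$ in the ordering in which $V_i$ comes second, and put $p_i=\delta+1-|W_i|$. When $V_i$ comes first, its part is $W_i\cup Y$.

Apply \eqref{eq:deg} and Proposition~\ref{prop:reduce} with $V_i$ second. For almost all $v\in V_i$, we obtain
\begin{equation}\label{eq:pair}
p_i+\#\{\text{non-neighbours of $v$ in }W_i\}\le\deg_H(v)+|N_G(v)\cap Y|\le d-\rho .
\end{equation}
For $j\ge3$ we have $d_j\le M_j$, by \eqref{eq:Mc}. Hence
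\begin{equation}\label{eq:sum}
2d-2\rho\ge p_1+p_2=D+|Y|-\sum_{j\ge3}d_j\ge2d-1+|Y|-\rho .
\end{equation}
So $\rho+|Y|\le1$. If $\rho+|Y|=1$, then $p_1=p_2=d-\rho$, equality holds throughout \eqref{eq:pair}, and $d_j=M_j$ for $j\ge3$. In that case almost every vertex of $V_i$, for $i\le2$, is adjacent to the rest of $W_i$, and \eqref{eq:deg} gives $\nu=0$ for almost all vertices of the other cores.

\smallskip
\emph{Case 1: $\rho=1$ and $Y=\emptyset$.}
By the last remark, all vertices of $G$ are full. Take $j\ge3$ with $M_j=1$. Since $V_j$ is not active, some $x\in X\cap A_i$ with $i<j$ has many neighbours in $V_j$. As $d_1\ge d-1\ge a-1\ge1$, Lemma~\ref{lem:ladder} gives an $(a-1)$-ladder in $V_1$ with $Z\subseteq V_2$ and load at most
\[
\binom a2-(a-2)=\binom{a-2}2+a-1\le k+a-1 .
\]
Together with the standard plans of gains $M_2,\dots,M_q$, it has total gain $s-1$. Choose all these plans generically after $x$. Add $x$ on top of the plan for $A_i$, raising its gain by one to $g_i$, and add $g_i$ generic neighbours of $x$ in $V_j$ to its set $Z$. The sets $Z$ now have at most $k+g_1$ vertices in $A_2$, exactly $g_i$ in $A_j$, and none elsewhere. This contradicts Lemma~\ref{lem:plans}.

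\smallskip
In the remaining cases $\rho=0$, and we shall see that almost every vertex of $V_1\cup V_2$ has equality on the right of \eqref{eq:pair}. It then suffices to find a start. Indeed, a start infects $V_1$ and $Y$, after which almost every vertex of $V_2$ has $(r-d)+d$ infected neighbours. Adding $r$ seeds in each other core gives a percolating set of size $qr-s=\ell$. We may exchange the names of $V_1$ and $V_2$ when convenient.

\smallskip
\emph{Case 2: $\rho=0$ and $Y=\emptyset$.}
By \eqref{eq:pair} and \eqref{eq:sum}, we may assume that $p_1=d$ and $p_2\ge d-1$. Then $d_1=d$, so $(r,\ell)$ is exceptional by Proposition~\ref{prop:reduce}. By \eqref{eq:pair}, almost every vertex of $V_1$ is blue and adjacent to the rest of $V_1$. Almost every vertex of $V_2$ has at most one non-neighbour in $V_2$ and degree at most $d$ in $H$. Counting the edges of $H$ shows that almost all of these vertices are blue too. Lemma~\ref{lem:start}(i) gives a start.

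\smallskip
\emph{Case 3: $\rho=0$ and $Y=\{x\}$.}
Up to a negligible set, each vertex of $V_1\cup V_2$ is adjacent to the rest of its core, is red if it is adjacent to $x$, and is blue otherwise. Counting the edges of $H$ shows that the red vertices have the same limiting density $\beta$ in both cores. Since $\rho=0$, the vertex $x$ has only $o(n)$ neighbours in the other cores. Its degree is at least $\delta$, so $\beta\ge1/2$.

Suppose first that many vertices, say in $V_1$, have only red $H$-neighbours. Choose one such vertex $u$ generically. There is a generic $(a-2)$-ladder of red vertices in $V_1$ with $Z\subseteq V_2$ and $|Z|\le k$. For $a=t$, separate generic choices give load at most $\binom{t-1}2$. For $a=t+1$, apply Lemma~\ref{lem:ladder} to the red vertices, which have $\nu=0$, with $\gamma=d-1\ge t$ and $\mu=t-2$.

As seeds in $V_2$, take $Z$ and $a$ red vertices that include $\min\{a,\deg_H(u)\}$ neighbours of $u$, adding generic vertices to reach $k+a$. In $V_1$, take $r-a$ generic red seeds. Then $x$ is infected. Next $u$ is infected, with the help of $x$ if $u$ is red. With the help of $x$, the ladder is then infected from the top down, followed by one more generic red vertex. Now $V_1$ has $r$ infected vertices, so we have a start.

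We may therefore assume that almost every vertex of $V_1\cup V_2$ has a blue $H$-neighbour. If $(r,\ell)$ is not exceptional, then $a=d=t$. Take a generic blue $w\in V_2$. Its $t$ neighbours in $V_1$, with a blue one on top, form a $t$-ladder in which all use $w$. Its load is at most $\binom{t+1}2-(t-1)\le k+t$, so there is a start.

Finally, let $(r,\ell)$ be exceptional. If many red vertices have two blue $H$-neighbours, we may assume that they lie in $V_1$, and Lemma~\ref{lem:start}(ii) applies. Otherwise almost every red vertex has $d-2\ge t-1$ red $H$-neighbours. Take a generic red $w\in V_2$, red $H$-neighbours $v_2,\dots,v_t$ of $w$, and a generic red $v_1\in V_1$. These form a $t$-ladder in which $v_2,\dots,v_t$ all use $w$, and in which $Z\subseteq V_2$ has at most one blue vertex. We have
\[
|Z|\le\binom{t+1}2-(t-2)\le k+t .
\]
Extend $Z$ by generic red vertices to $k+a$ seeds in $V_2$, and take $r-a$ generic red seeds in $V_1$. At least $r+k-1\ge r$ seeds are red, so $x$ is infected. Then $v_t,\dots,v_1$ and one more generic red vertex are infected in turn. Again we have a start.

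In every case we have reached a contradiction, so there are only finitely many counterexamples.
\end{proof}

\section{Open problems}\label{sec:open}

It remains to find how large $n$ must be in Theorem~\ref{thm:main}. For $\ell=r$, the proof in \cite{Gun} uses $n$ of order $r2^r$, while Theorem~\ref{thm:exp} shows that $n>e^{r/70}$ is necessary. The correct base of the exponential is not known to us.

One could also seek an Ore-type version of Theorem~\ref{thm:main}, with a condition on the degree sum of every $q$ independent vertices. Wesolek~\cite{Wes} has results for $q=2$. Under such a condition the cores need not have nearly equal sizes, so the averaging in \eqref{eq:slack} and Lemma~\ref{lem:ladder} would have to be replaced.

\end{document}
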